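\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{Laurent coefficients of local zeta functions and a conjecture of
Denef and Sargos on oscillating integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

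\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a real analytic germ, non-degenerate with respect to its Newton
polyhedron. We express all polar coefficients of $|f|^{\lambda}$, except the
residues at odd integers, and all coefficients of the associated oscillating
integral, by finite sums over the facets of the polyhedron. We bound the order
of each pole by a lattice point condition and prove that the bound is exact
for large classes of polyhedra. A polynomial in seven variables disproves the
real stability conjecture of Denef and Sargos, even for generic coefficients.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $f=\sum_p b_px^p\not\equiv 0$ be real analytic near $0\in\RR^n$ with
$f(0)=0$, and let $\varphi$ be a real-valued test function supported in a
sufficiently small neighborhood $U$ of $0$. The local zeta function and the
oscillating integral of $f$ are
\begin{equation}
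Z_f(\varphi)(\lambda)=\int_{\RR^n}|f|^{\lambda}\varphi\,dx,\qquad
I_f(\varphi)(t)=\int_{\RR^n}e^{itf}\varphi\,dx .
\end{equation}
The first is meromorphic on $\CC$ and the second has an asymptotic expansion
as $t\to+\infty$ (see \cite{AGV}). For $r>0$ and $k\geq1$, let
$a_{r,k}(\varphi)$ be the coefficient of $(\lambda+r)^{-k}$ in the Laurent
expansion of $Z_f(\varphi)$ at $-r$, and let $c_{r,k}(\varphi)$ be the
coefficient of $t^{-r}(\log t)^{k-1}$ in the expansion of $I_f(\varphi)$.

When $f$ is non-degenerate, Varchenko \cite{V} obtained candidate poles from a
toric resolution, and Denef and Sargos \cite{DS1} showed that the facets of
the Newton polyhedron suffice to produce them. The coefficient of the expected
leading term was computed in \cite{DLS} and \cite{DNS}. Leading terms for
amplitudes vanishing at $0$ are studied in \cite{CKN}, and for integrals over
vanishing cycles in \cite{H}. For an arbitrary pole and a convenient $f$,
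Okada and Takeuchi \cite{OT} proved two vanishing theorems, one of which
extends a result of Jacobs \cite{J}, and an explicit formula for the deepest
coefficient $a_{r,n}(\varphi)$. Their statements depend on the choice of a
smooth fan.

In this paper we give a formula for every $k$. It involves no fan and does not
require $f$ to be convenient. We also sharpen the vanishing theorems and prove
converses to them. The method is to insert a factor
$|x|^u=\prod|x_j|^{u_j}$, which splits a multiple pole into simple poles, one
for each facet. A one-parameter version of this device appears in \cite{DNS}.
The shape of the resulting formula is that of the expansion by regions for
Feynman integrals \cite{SSS}, which is derived in \cite{P} for polynomials
with positive coefficients. Here $f$ is analytic and may change sign.

To state the results, let $\Gamma_+$ be the Newton polyhedron of $f$, that is,
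the convex hull of $\bigcup_{b_p\neq0}(p+\RR_+^n)$, where $\RR_+=[0,\infty)$.
For a face $F$ put $f_F=\sum_{p\in F}b_px^p$. We always assume that $f$ is
\emph{non-degenerate}: for compact $F$, the polynomial $f_F$ has no critical
point in $(\RR\setminus\{0\})^n$. We call $\Gamma_+$ \emph{convenient} if it
meets all coordinate axes. Put $l(a)=\min_{p\in\Gamma_+}\ip{a}{p}$ for
$a\in\RR_+^n$, and $\one=(1,\ldots,1)$. A point of $\one+2\ZZ^n$ is called
\emph{odd}.

\begin{definition}
Let $F$ be a proper face of $\Gamma_+$, with affine hull $\aff F$.
\par\noindent (i)
Let $\sigma_F=\{a\in\RR_+^n\mid \ip{a}{\cdot}=l(a)\text{ on }F\}$ be its dual
cone, $V_F$ the linear space parallel to $\aff F$, and $W_F$ the linear span
of $F$. We write $x=(x',x'')$, where $x'$ consists of those $x_j$ for which
the $j$-th coordinate is bounded on $F$. Thus $x'=x$ if $F$ is compact.
\par\noindent (ii)
We call $F$ inner if it lies in no coordinate hyperplane. Then $l>0$ on
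$\sigma_F\setminus\{0\}$. In this case $\ell_F$ denotes the linear form on
$W_F$ equal to $1$ on $F$, and $\omega_F=\int_{\sigma_F}e^{-l(a)}da$.
\end{definition}

Linear subspaces of $\RR^n$ carry their Euclidean measures. Fix a set
$S\subset\Gamma_+\cap\ZZ^n$ containing all $p$ with $b_p\neq0$.

\begin{definition}\label{ADM}
Let $\delta\in\{0,1\}$. An inner face $F$ is $\delta$-admissible for
$(r,\varphi)$ if there are $m\geq0$ with $m\equiv\delta \bmod 2$, points
$p_1,\ldots,p_m\in S$, and $\alpha\in\ZZ_+^n$ with
$\partial^{\alpha}\varphi|_{x'=0}\not\equiv0$, such that
\begin{equation}\label{BETA}
\beta=\alpha+\one+p_1+\cdots+p_m
\quad\text{is an odd point of}\quad (r+m)\aff F .
\end{equation}
Let $\kappa_{\delta}$ be the largest codimension of a $\delta$-admissible
face, or $0$ if there is none.
\end{definition}

The following theorem contains both vanishing theorems of \cite{OT} for
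$Z_f(\varphi)$.

\begin{theorem}\label{VAN}
We have $a_{r,k}(\varphi)=0$ for $k>\kappa_0$ if $r$ is not an odd integer,
and for $k>\kappa_0+1$ if it is.
\end{theorem}

For the explicit formulas we put
\begin{equation}
E_z(w)=\Gamma(z)(-iw)^{-z}\quad(w\in\CC\setminus -i\RR_+),\qquad
\Theta(z)=\frac{1}{\Gamma(z)\cos(\pi z/2)},
\end{equation}
using the principal branch. For $\e\in\{\pm1\}^n$ and $\xi\in\RR^n$ we write
$\e e^{\xi}=(\e_je^{\xi_j})_j$.

\begin{definition}\label{PER}
Let $F$ be an inner face and $u\in W_F\otimes\CC$.
\par\noindent (i)
For $\psi\in C_0^{\infty}(U)$ let $\sum_{\alpha}x^{\alpha}\psi_{\alpha}(x'')$
be its Taylor series in $x'$. We denote by $[\psi]_{F,\rho}$ the sum of the
terms with $\alpha+\one\in\rho\aff F$.
\par\noindent (ii)
For such a term $P=x^{\alpha}\psi_{\alpha}(x'')$, let $G_F(P;u)$ be the
meromorphic continuation in $u$ of
\begin{equation}\label{G}
\omega_F\sum_{\e\in\{\pm1\}^n}\int_{V_F}
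E_{\rho+\ell_F(u)}\bigl(f_F(\e e^{\xi})\bigr)\,P(\e e^{\xi})\,
e^{\ip{\one+u}{\xi}}\,d\xi .
\end{equation}
\par\noindent (iii)
Extending $G_F$ additively in $P$, we set
\begin{equation}\label{R}
R_F(u)=\sum_{m\geq0}\frac{i^m}{m!}\,
G_F\bigl([(f-f_F)^m\varphi]_{F,r+m}\,;u\bigr).
\end{equation}
\end{definition}

The integral \eqref{G} converges when $\alpha+\one+\Re u$ lies in the relative
interior of $\theta F$ for some $0<\theta<1$, and it continues meromorphically
(Lemma \ref{STR}). For a facet it is a regularization of
$\int_{\RR^n}e^{if_F}P|x|^udx$. If $F$ is a simplex and $f_F$ involves only
its vertices, it is a finite sum of products of gamma functions and
exponentials (Lemma \ref{SIM}). The sum \eqref{R} is finite: for an integral
$a$ in the relative interior of $\sigma_F$, all terms of $(f-f_F)^m$ have
$a$-degree at least $m(l(a)+1)$, so only $m\leq rl(a)$ contribute. In the
limits below $u$ is real and avoids the poles.

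\begin{theorem}\label{MAIN}
\par\noindent (i)
Let $k\geq1$, and $k\geq2$ if $r$ is an odd integer. Then
\begin{equation}
a_{r,k}(\varphi)=\lim_{u\to0}\sum_{F}
(-\ell_F(u))^{k-1}\,\Theta(r+\ell_F(u))\,\Re R_F(u),
\end{equation}
where $F$ runs over the inner facets of $\Gamma_+$.
\par\noindent (ii)
If $r$ is not an odd integer and $k\geq\max(\kappa_0,1)$, then
\begin{equation}
a_{r,k}(\varphi)=\Theta(r)\sum_{F}\lim_{u\to0}\Re R_F(u),
\end{equation}
where $F$ runs over the inner faces of codimension $k$.
\end{theorem}

The residue at an odd integer is excluded because it contains an integral over
the smooth part of $\{f=0\}$. For $k=n$, the case of
\cite[Theorem 1.5]{OT}, we can decide exactly when the coefficient vanishes.

\begin{corollary}\label{DEEP}
If $r$ is not an odd integer, then
\begin{equation}
a_{r,n}(\varphi)=2^n\sum_{v}\frac{\omega_v}{|b_v|^{r}}
\sum_{m\geq0}\binom{-r}{m}b_v^{-m}\,
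\bigl\{(f-b_vx^v)^m\varphi\bigr\}_{(r+m)v-\one},
\end{equation}
where $v$ runs over the vertices of $\Gamma_+$ for which $rv$ is odd, and
$\{\cdot\}_{\alpha}$ is the Taylor coefficient of $x^{\alpha}$. The point $-r$
is a pole of order $n$ for some $\varphi$ if and only if such a vertex exists.
\end{corollary}

For oscillating integrals no exponent is exceptional. Put
$c^{\delta}_{r,k}=\Re(i^{-\delta}c_{r,k})$, so that
$c_{r,k}=c^0_{r,k}+ic^1_{r,k}$.

\begin{theorem}\label{OSC}
\par\noindent (i)
We have $c^{\delta}_{r,k}(\varphi)=0$ for $k>\kappa_{\delta}$.
\par\noindent (ii)
For all $r>0$ and $k\geq1$, with $F$ running over the inner facets,
\begin{equation}
c_{r,k}(\varphi)=\frac{1}{(k-1)!}\lim_{u\to0}\sum_F(-\ell_F(u))^{k-1}R_F(u).
\end{equation}
\par\noindent (iii)
For $k\geq\max(\kappa_{\delta},1)$, with $F$ running over the inner faces of
codimension $k$,
\begin{equation}\label{TOP}
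c^{\delta}_{r,k}(\varphi)=\frac{1}{(k-1)!}\sum_F
\lim_{u\to0}\Re\bigl(i^{-\delta}R_F(u)\bigr).
\end{equation}
\end{theorem}

Next we ask whether the bounds $\kappa_{\delta}$ are attained. Suppose that
$\Gamma_+$ is convenient. Then all inner faces are compact, and
$c_{r,k}(\varphi)$ depends on finitely many Taylor coefficients of $f$ and
$\varphi$. Fix $\Gamma_+$, $S$, $r$ and the Taylor series of $\varphi$, and
let the non-degenerate function $f$ vary. ``Generic'' will mean outside a
nowhere dense analytic subset of this parameter space, which in general has
many connected components. We call an inner face \emph{even} if its vertices
lie in $2\ZZ^n$, and \emph{fat} if the points of $S$ in its relative interior
affinely span $\aff F$.

\begin{theorem}\label{NV}
Let $\Gamma_+$ be convenient and let $F$ be a $\delta$-admissible face of
codimension $k=\kappa_{\delta}$.
\par\noindent (i)
If $F$ is even and $k=\max(\kappa_0,\kappa_1)$, then $c_{r,k}(\varphi)\neq0$
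for generic $f$.
\par\noindent (ii)
If $F$ is fat and $r\notin\ZZ$, then $c^{\delta}_{r,k}(\varphi)\neq0$ for
generic $f$.
\par\noindent (iii)
Suppose that, in some basis of $W_F$ contained in $S\cap F$, no coordinate of
the point $\beta$ of \eqref{BETA} is an odd integer. Then
$c^{\delta}_{r,k}(\varphi)\neq0$ on a non-empty open set of $f$.
\end{theorem}

If $r$ is not an odd integer, $c^0_{r,\kappa_0}(\varphi)\neq0$ means that
$Z_f(\varphi)$ has a pole of order exactly $\kappa_0$ at $-r$. Up to integer
shifts we can remove the genericity. Let $K(r)$ be the largest codimension of
an inner face $F$ such that $r\aff F$ contains an odd point, or $0$ if there
is none.

\begin{corollary}\label{ALL}
Let $f$ be any non-degenerate function with convenient $\Gamma_+$, and take
$S=\Gamma_+\cap\ZZ^n$. The following hold for all large integers $m$.
\par\noindent (i)
If all vertices of $\Gamma_+$ lie in $2\ZZ^n$, the largest $k$ with
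$c_{r+m,k}\not\equiv0$ is $K(r)$ (there is no such $k$ if $K(r)=0$).
\par\noindent (ii)
If all inner faces are fat and $r\notin\ZZ$, the distribution $|f|^{\lambda}$
on $U$ has a pole of order exactly $K(r)$ at $-r-2m$.
\end{corollary}

For example, if $\Gamma_+$ is $N$ times any convenient Newton polyhedron, then
(i) applies for even $N$ and (ii) for $N>n$. For a topological approach to
poles modulo $\ZZ$, see Barlet \cite{B}.

One would like to drop the hypotheses on $F$. For the leading term this is the
subject of a conjecture. Let $r_0^{-1}\one$ be the point where the diagonal
meets $\partial\Gamma_+$, let $F_0$ be the smallest face containing it, and
put $\mu(\varphi)=c_{r_0,\codim F_0}(\varphi)$. Denef and Sargos \cite{DS2}
singled out a class of \emph{unstable} faces. We need only the fact that, by
definition, an unstable face lies in a slab $\{0\leq p_j\leq1\}$
\cite[Section 2]{DNS}. If $F_0$ is unstable then $\mu\equiv0$ \cite{DLS, DNS},
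and they conjectured the converse. See \cite[Section 6]{DNS}; the case of a
simplex is Conjecture 2 of that paper. Theorem \ref{NV} (i) confirms the
converse for generic convenient $f$ with even $F_0$. In general it is false.

\begin{theorem}\label{CEX}
Let $F\subset\RR^7$ be the Newton polytope of
\begin{equation}
q_{\pm}=x_1x_4^2+x_1x_7^2+x_2x_5^2+x_2x_7^2+x_3x_6^2+x_3^5\pm x_1^3x_2^3x_3 ,
\end{equation}
and let $f$ be any non-degenerate function having $F$ as a face, for instance
$f=q_{\pm}$. Then $F_0=F$ is a simplex of codimension one which is not
unstable, and $r_0=13/6$. If $f_F$ is sufficiently close to $q_-$, then
$\mu(\varphi)=0$ for all $\varphi$. If $f_F=q_+$ and $\varphi(0)\neq0$, then
$\mu(\varphi)\neq0$.
\end{theorem}

Thus the conjecture fails on an open set of functions with a given Newton
polyhedron, which may be taken convenient. For faces that are neither even nor
fat we have no complete criterion for generic non-vanishing. Theorem \ref{CEX}
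shows that on a given component of the parameter space the answer can depend
on the signs of the coefficients, even if no variable occurs only linearly.

\section{Meromorphic continuations and their residues}\label{sec:2}

In this section we compute the residues of
\begin{equation}
M(z,u)=\int_{\RR^n}E_z(f(x))\,\varphi(x)\,|x|^u\,dx
\end{equation}
near $(z,u)=(r,0)$. We have $E_z'=iE_{z+1}$, and
\begin{equation}\label{EINT}
E_z(w)=\int_0^{\infty}t^{z-1}e^{itw}dt\qquad(\Im w>0,\ \Re z>0).
\end{equation}
Hence $M(z,0)$ is the Mellin transform of $I_f(\varphi)$ for small $\Re z>0$,
and the principal part of its continuation at $z=r$ is
\begin{equation}\label{PP}
\sum_{k\geq1}\frac{(k-1)!\,c_{r,k}(\varphi)}{(r-z)^k}.
\end{equation}
For real $z$ and $w$ we have $E_z(-w)=\overline{E_z(w)}$ and
$\Theta(z)\Re E_z(w)=|w|^{-z}$. Therefore
\begin{equation}\label{ZM}
Z_f(\varphi)(-z)=\Theta(z)\,\Re M(z,0)\qquad(z\in\RR).
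\end{equation}
Recall from \cite{GS} that $y_+^{w-1}/\Gamma(w)$, and the boundary value on
$\RR$ of $E_z/\Gamma(z)$, are entire families of distributions.

\begin{lemma}\label{LOC}
Let $\psi\in C_0^{\infty}(\RR^n)$, and let $g$ be real and smooth near
$\supp\psi$. Assume that $g,y_1\partial_1g,\ldots,y_n\partial_ng$ have no
common zero in $\RR_+^n\cap\supp\psi$. Then
\begin{equation}
\int_{\RR_+^n}E_z(g)\,\psi\prod_{j=1}^ny_j^{w_j-1}\,dy
\qquad(\Re z<1,\ \Re w_j>0)
\end{equation}
is $\Gamma(z)\prod_j\Gamma(w_j)$ times an entire function. Write $y=(y',y'')$
with $y'\in\RR^k$, and put $g_0=g(0,y'')$. For $\nu\in\ZZ_+^k$ the iterated
residue at $w_j=-\nu_j$ $(j\leq k)$ is the continuation of
\begin{equation}
\sum_{m=0}^{|\nu|}\frac{i^m}{m!}\int_{\RR_+^{n-k}}E_{z+m}(g_0)\,
\frac{\partial_{y'}^{\nu}\bigl((g-g_0)^m\psi\bigr)|_{y'=0}}{\nu!}
\prod_{j>k}y_j^{w_j-1}\,dy''.
\end{equation}
\end{lemma}

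\begin{proof}
The first assertion is local. Where $g\neq0$, the function $E_z(g)/\Gamma(z)$
is smooth in $y$ and entire in $z$. Near a zero of $g$ we have $y_j\neq0$ and
$\partial_jg\neq0$ for some $j$, and we use $g$ as a coordinate in place of
$y_j$. In both cases we are applying a tensor product of the families recalled
above to a test function which is entire in the parameters.

For $\Re z\ll0$ the function $E_z(g)\psi$ has as many continuous derivatives
as we wish, so the residue is obtained by integrating its Taylor coefficient
of order $\nu$ in $y'$. Taylor's formula for $E_z$ at $g_0$ gives the stated
expression. The identity extends to all $z$ by analytic continuation.
\end{proof}

Let $\Sigma$ be a smooth subdivision of the dual fan of $\Gamma_+$. Let $X$ be
the non-negative part of the associated real toric manifold and
$\pi:X\to\RR_+^n$ the natural proper map (see \cite{AGV, F}). An
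$n$-dimensional cone $\sigma$ with primitive generators $a^1,\ldots,a^n$ gives
a chart $\RR_+^n$ of $X$ in which $\log\pi(y)=\sum_j(\log y_j)a^j$ and
\begin{equation}
f(\e\pi(y))=f_{\sigma,\e}(y)\prod_jy_j^{l(a^j)} .
\end{equation}
By non-degeneracy, $g=f_{\sigma,\e}$ satisfies the condition of Lemma
\ref{LOC} at every point of $\pi^{-1}(0)$. The condition is open and
independent of the chart, so it holds over a sufficiently small
$U\subset(-1,1)^n$.

Let $\Sigma'\subset\Sigma$ consist of the cones all of whose generators
satisfy $l(a)>0$, together with $\{0\}$. For $\{0\}\neq\tau\in\Sigma'$, let
$F=F(\tau)$ be the face on which all $a\in\tau$ attain their minima. Then
$\tau\subset\sigma_F$. In a chart $\sigma\supset\tau$ we always number the
generators so that $\tau$ is spanned by $a^1,\ldots,a^k$. The equations $y'=0$
define a closed stratum $X_{\tau}\subset X$, whose interior is identified with
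$\RR^n/\RR\tau$. The variables $x''$ attached to $F$ are monomials in $y''$,
while each variable in $x'$ is divisible by a variable in $y'$.

Let $P=x^{\alpha}\psi_{\alpha}(x'')$ be a term of the Taylor series in $x'$ of
some $\psi\in C_0^{\infty}(U)$. Suppose that $(z,u)$ lies in the affine space
\begin{equation}\label{AFF}
\ip{a}{\alpha+\one+u}=z\,l(a)\qquad(a\in\tau).
\end{equation}
Then the function
$E_z(f_F(\e e^{\xi}))P(\e e^{\xi})e^{\ip{\one+u}{\xi}}$ descends to
$\RR^n/\RR\tau$. In a chart it equals
\begin{equation}\label{CH}
\e^{\alpha}E_z(f_{\sigma,\e}(0,y''))\,\psi_{\alpha}(\e''x'')
\prod_{j>k}y_j^{w_j},\qquad w_j=\ip{a^j}{\alpha+\one+u}-z\,l(a^j),
\end{equation}
and $(z,w_{k+1},\ldots,w_n)$ are coordinates on \eqref{AFF}. Its support in
$X_{\tau}$ is compact. We cut it by a partition of unity subordinate to the
charts, integrate each piece against $\prod_{j>k}dy_j/y_j$, continue each
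integral by Lemma \ref{LOC}, and sum over the pieces and over $\e$. The result
is a meromorphic function $B_{\tau}(P;z,u)$ on \eqref{AFF}.

\begin{lemma}\label{STR}
The function $B_{\tau}(P;z,u)$ does not depend on the partition of unity.
\par\noindent (i)
If $\dim\tau<\codim F$, it vanishes identically.
\par\noindent (ii)
Let $\dim\tau=\codim F$ and $\alpha+\one\in\rho\aff F$. Then $F$ is inner, the
integral \eqref{G} converges and continues as stated in Section \ref{sec:1},
and
\begin{equation}
\frac{B_{\tau}(P;\rho+\ell_F(u),u)}{l(a^1)\cdots l(a^k)}
=\frac{\omega_{\tau}}{\omega_F}\,G_F(P;u),
\qquad \omega_{\tau}=\int_{\tau}e^{-l(a)}da .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi,\tilde\chi$ be cut-off functions supported in two charts. On
$\supp(\chi\tilde\chi)$ only the coordinates attached to common generators can
vanish. So the integral cut by $\chi\tilde\chi$ converges on a convex open set
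which contains the domains of convergence of both charts, and its two
continuations agree. Comparing two partitions with their product proves the
independence.

(i) Choose $b\in\sigma_F\setminus\RR\tau$. Translation of $\xi$ by $b$ extends
to a diffeomorphism of $X_{\tau}$ which preserves the charts, the measure and
$x''$. It multiplies the integrand by $\exp(\ip{b}{\alpha+\one+u}-zl(b))$. By
the independence just proved, multiplication by this function leaves $B_{\tau}$
unchanged. The function is not constant on \eqref{AFF}, so $B_{\tau}=0$.

(ii) The face is inner because $\alpha+\one$ has positive coordinates. The
space \eqref{AFF} is now given by $u\in W_F\otimes\CC$, $z=\rho+\ell_F(u)$.
Suppose that $\alpha+\one+\Re u$ is in the relative interior of $\theta F$,
$0<\theta<1$. Then $\Re z=\theta$. Also $\Re w_j>0$ in \eqref{CH} for every
chart, since $a^j\notin\sigma_F$ for $j>k$. So all pieces converge at once.
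Let $D$ be the volume of the parallelepiped spanned by $a^1,\ldots,a^k$. On
$\RR^n/\RR\tau\simeq V_F$ we have $\prod_{j>k}dy_j/y_j=D\,d\xi$, while
$\omega_{\tau}=D/\prod_{j\leq k}l(a^j)$. This gives the formula.
\end{proof}

We now choose a particular partition of unity. Take
$\phi\in C_0^{\infty}(\RR^n)$ supported in $\RR_+^n$ with integral $1$, and put
\begin{equation}
\chi_{\sigma}=\int_{\sigma}\phi(a+\log x)\,da
=\int_{\{t_j\geq\log y_j\}}\phi\Bigl(\sum_jt_ja^j\Bigr)dt
\qquad(\dim\sigma=n).
\end{equation}
Then $\sum_{\sigma}\chi_{\sigma}=1$ over $[0,1]^n$. Each $\chi_{\sigma}$ is
smooth and compactly supported in its chart, and it is independent of $y_j$
for small $y_j$. Accordingly $M=\sum_{\sigma}M_{\sigma}$, where $M_{\sigma}$ is
the sum over $\e$ of the integrals of Lemma \ref{LOC} with
\[
g=f_{\sigma,\e},\qquad \psi=\chi_{\sigma}\cdot\varphi(\e\pi(y)),\qquad
w_j=L_{a^j}-\nu_{a^j}.
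\]
Here we have put
\begin{equation}
L_a=\ip{a}{u}+(r-z)\,l(a),\qquad \nu_a=r\,l(a)-\ip{a}{\one}.
\end{equation}
For a cone $\tau$, let $L_{\tau}$ and $l_{\tau}$ be the products of the $L_a$
and of the $l(a)$ over its generators, and let $\Pi_{\tau}$ be the common zero
set of these $L_a$. If $l(a)=0$ then $\nu_a<0$, and $a$ causes no pole near
$(r,0)$. Assigning each $M_{\sigma}$ to the largest face of $\sigma$ that lies
in $\Sigma'$, we obtain
\begin{equation}\label{FRAC}
M=\sum_{\sigma\in\Sigma'}\frac{H_{\sigma}}{L_{\sigma}}
\end{equation}
with $H_{\sigma}$ holomorphic at $(r,0)$. For any expression of this form we
define
\begin{equation}
\Res_{\tau}=\sum_{\sigma\supset\tau}
\frac{L_{\tau}H_{\sigma}}{L_{\sigma}}\Big|_{\Pi_{\tau}}\qquad(\tau\in\Sigma').
\end{equation}

\begin{proposition}\label{RES}
Let $\{0\}\neq\tau\in\Sigma'$ and $F=F(\tau)$. Then $\Res_{\tau}=0$ unless $F$
is inner and $\dim\tau=\codim F$. In that case $\Pi_{\tau}$ is given by
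$u\in W_F\otimes\CC$, $z=r+\ell_F(u)$, and
\begin{equation}
\frac{\Res_{\tau}}{l_{\tau}}=\frac{\omega_{\tau}}{\omega_F}\,R_F(u).
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{LOC} in each chart $\sigma\supset\tau$. No derivative in
$y'$ falls on $\chi_{\sigma}$. Moreover
\[
(g-g_0)^m\,\varphi(\e\pi(y))
=\bigl((f-f_F)^m\varphi\bigr)(\e\pi(y))\prod_jy_j^{-m\,l(a^j)} .
\]
The Taylor series of this function in $y'$ is obtained by substituting into
the Taylor series of $(f-f_F)^m\varphi$ in $x'$. A term
$P=x^{\alpha}\psi_{\alpha}(x'')$ of the latter contributes to the residue
exactly when $\ip{a}{\alpha}-ml(a)=\nu_a$ for all generators $a$ of $\tau$,
that is, when
\begin{equation}\label{WT}
\ip{a}{\alpha+\one}=(r+m)\,l(a)\qquad(a\in\tau).
\end{equation}
Comparison with \eqref{CH} gives
\[
\Res_{\tau}=\sum_m\frac{i^m}{m!}\sum_PB_{\tau}(P;z+m,u),
\]
where $P$ runs over the terms satisfying \eqref{WT}. This also holds if some
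$\nu_a\notin\ZZ_+$, since then there is neither a pole along $L_a=0$ nor such
a term. If $\dim\tau=\codim F$, condition \eqref{WT} says that
$\alpha+\one\in(r+m)\aff F$. Lemma \ref{STR} completes the proof.
\end{proof}

\section{Vanishing theorems for the coefficients}\label{sec:3}

In this section $(z,u)$ is real. Since the $L_a$ are real,
$\Re(i^{-\delta}M)$ has an expression of the form \eqref{FRAC} with real
analytic numerators. Its residues are the functions
$\Re(i^{-\delta}\Res_{\tau})$.

\begin{lemma}\label{ALG}
Let $k\geq0$. Suppose that an expression of the form \eqref{FRAC} has
$\Res_{\tau}=0$ whenever $\dim\tau>k$. Then it can be rewritten, without
changing its sum or its residues, so that $H_{\sigma}=0$ whenever
$\dim\sigma>k$.
\end{lemma}

\begin{proof}
Let $\sigma$ have maximal dimension among the cones with $H_{\sigma}\neq0$,
and suppose that $\dim\sigma>k$. Then
$H_{\sigma}|_{\Pi_{\sigma}}=\Res_{\sigma}=0$. The $L_a$ attached to the
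generators of $\sigma$ are part of a coordinate system, so
$H_{\sigma}=\sum_aL_ag_a$ with analytic germs $g_a$. We transfer the term
$L_ag_a/L_{\sigma}$ to the facet of $\sigma$ that omits $a$. If $a\in\tau$,
this term contributes $0$ to $\Res_{\tau}$ both before and after the transfer.
If $a\notin\tau$, its contribution is plainly unchanged. Now repeat.
\end{proof}

\begin{lemma}\label{PAR}
If an inner face $F$ is not $\delta$-admissible, then
$\Re(i^{-\delta}R_F(u))\equiv0$.
\end{lemma}

\begin{proof}
For $p\in\ZZ^n$ let $p'$ be the part of $p$ belonging to the variables $x'$.
The function in question is a linear combination of terms
\[
T=\Re\bigl(i^{m-\delta}G_F(x^{\gamma}\psi(x'');u)\bigr)
\]
with $\psi$ real. Here $\gamma+\one\in(r+m)\aff F$, and
$\gamma=(\alpha+p_1+\cdots+p_m)'$ for some $p_j\in S$ and some
$\alpha=\alpha'$ with $\partial^{\alpha}\varphi|_{x'=0}\not\equiv0$. Suppose
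that $T\not\equiv0$.

Let $\e$ be a change of signs of $x'$ and $\e_0=\pm1$, with $\e^p=\e_0$ for
all $p\in S\cap F$. Then $f_F(\e x)=\e_0f_F(x)$. Substituting $\e x$ for $x$
in \eqref{G} and using $E_z(-w)=\overline{E_z(w)}$, we get
$T=\e_0^{m-\delta}\e^{\gamma}T$. Hence $\e_0^{m-\delta}\e^{\gamma}=1$ for all
such $(\e_0,\e)$. By duality over $\ZZ/2\ZZ$, the vector $(m-\delta,\gamma)$
is congruent modulo $2$ to a sum of vectors $(1,p')$ with $p\in S\cap F$.

Append these points to $p_1,\ldots,p_m$. The new $m$ is congruent to $\delta$,
the point $\beta$ of \eqref{BETA} lies in $(r+m)\aff F$, and $\beta'$ is odd.
We make the remaining coordinates of $\beta$ odd by increasing those of
$\alpha$. This is allowed because $\aff F$ is parallel to the corresponding
axes, and because no derivative of a non-zero compactly supported function
vanishes identically. So $F$ is $\delta$-admissible.
\end{proof}

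\begin{proof}[Proof of Theorems \ref{VAN} and \ref{OSC} (i)]
By Proposition \ref{RES} and Lemma \ref{PAR}, all residues of
$\Re(i^{-\delta}M)$ along cones of dimension greater than $\kappa_{\delta}$
vanish. Apply Lemma \ref{ALG} and put $u=0$. Then
$L_{\sigma}=l_{\sigma}(r-z)^{\dim\sigma}$, so $\Re(i^{-\delta}M(z,0))$ has a
pole of order at most $\kappa_{\delta}$ at $r$. Now use \eqref{PP} and
\eqref{ZM}. On $(0,\infty)$ the function $\Theta$ has only simple poles, at
the odd integers.
\end{proof}

Let us compare this with \cite{OT}, where $f$ is convenient. If
$\kappa_0\geq k$, there are a $0$-admissible face $F$ and a $k$-dimensional
cone $\tau\subset\sigma_F$ in $\Sigma$. For each generator $a$ of $\tau$, the
number $\nu_a=\ip{a}{\beta-\one}-ml(a)$ is even and at least $\ip{a}{\alpha}$.
The hypothesis of each of Theorems 1.3 and 1.4 of \cite{OT} excludes such a
cone, and therefore implies $\kappa_0<k$. The improvement is strict. For
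$f=x_1^4+x_2^6$, $r=1/2$ and $\varphi(0)\neq0$, neither theorem applies with
$k=1$, because $\nu_{(1,1)}=0$. But $\kappa_0=0$, since $3\beta_1+2\beta_2$ is
odd at every odd point.

\section{Explicit formulas for the coefficients}\label{sec:4}

We first prove the general formulas and then evaluate them in special cases.

\begin{proof}[Proof of Theorem \ref{MAIN} and Theorem \ref{OSC} (ii), (iii)]
Let $Q(z)$ be holomorphic near $r$, and fix a small circle about $r$. The
vectors $a/l(a)$ attached to the rays of $\Sigma'$ are distinct. So for small
generic $u$, the function $M(\cdot,u)$ has at most simple poles inside the
circle, at the distinct points $r+\ip{a}{u}/l(a)$. The residue at such a point
is $-\Res_{\RR_+a}/l(a)$. By Proposition \ref{RES},
\begin{equation}
-\frac{1}{2\pi i}\oint Q(z)M(z,u)\,dz=\sum_FQ(r+\ell_F(u))\,R_F(u),
\end{equation}
where $F$ runs over the inner facets. The left side is holomorphic at $u=0$.
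Taking $Q=(r-z)^{k-1}$ and using \eqref{PP}, we obtain Theorem \ref{OSC} (ii).
Taking $Q=(r-z)^{k-1}\Theta(z)$, passing to real parts and using \eqref{ZM},
we obtain Theorem \ref{MAIN} (i).

Now let $k\geq\max(\kappa_{\delta},1)$ and rewrite $\Re(i^{-\delta}M)$ as in
Lemma \ref{ALG}. For $\dim\tau=k$ its residue along $\tau$ is
$H_{\tau}|_{\Pi_{\tau}}$, which is analytic at $(r,0)$. The coefficient of
$(r-z)^{-k}$ at $u=0$ is $\sum_{\dim\tau=k}H_{\tau}(r,0)/l_{\tau}$. For an
inner face $F$ of codimension $k$, the numbers $\omega_{\tau}$ of the
$k$-dimensional cones $\tau\subset\sigma_F$ add up to $\omega_F$. So
Proposition \ref{RES} gives \eqref{TOP}. Theorem \ref{MAIN} (ii) follows from
the case $\delta=0$ and \eqref{ZM}.
\end{proof}

For a facet and $\alpha=0$, the next lemma is essentially the computation in
\cite[Section 7]{DNS}.

\begin{lemma}\label{SIM}
Let $F$ be a compact inner face and let $v_0,\ldots,v_d\in F\cap\ZZ^n$ be a
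basis of $W_F$. In \eqref{G} take $\sum_jb_jx^{v_j}$, with all $b_j\neq0$, in
the place of $f_F$. Write $\alpha+\one+u=\sum_j\gamma_jv_j$. Then
\begin{equation}
G_F(x^{\alpha};u)=\frac1J\sum_{\e}\e^{\alpha}
\prod_{j=0}^dE_{\gamma_j}(b_j\e^{v_j}),
\end{equation}
where $J>0$ is independent of $\alpha$, $u$ and the $b_j$. For a facet,
$J=|\det(v_0,\ldots,v_d)|$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_j>0$ and $z=\sum\gamma_j<1$, so that the integral
converges absolutely. Replace $b_j\e^{v_j}$ by $b_j\e^{v_j}+iy$ with $y>0$,
insert \eqref{EINT}, and use the variables $te^{\ip{v_j}{\xi}}$. The integral
becomes a product of integrals \eqref{EINT}. Let $y\to0$, using dominated
convergence. In logarithmic coordinates the substitution is linear. For a
facet with unit normal $a$, its determinant has absolute value
$|\det(v_0,\ldots,v_d)|/l(a)$, and $\omega_F=1/l(a)$.
\end{proof}

For example, let $f=x_1^6+x_1^2x_2^2+x_2^6$ and $r=1/2$. One facet gives
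\[
R_F(u)=\tfrac13\varphi(0)\,E_{(1+u_2)/2}(1)\,E_{(u_1-u_2)/6}(1),
\]
and the other gives the same with $u_1,u_2$ exchanged. With Euler's constant
$\gamma_E$, Theorem \ref{OSC} (ii) yields the whole coefficient of $t^{-1/2}$
in $I_f(\varphi)$, namely
\[
\tfrac13\sqrt{\pi}\,e^{\pi i/4}\varphi(0)
\bigl(\log t+\gamma_E+6\log2-\pi i/2\bigr).
\]

\begin{lemma}\label{FIRST}
Let $\varphi=x^{\beta-\one}\varphi_1$ with $\varphi_1\in C_0^{\infty}(U)$,
where $\beta/r$ lies in the relative interior of a compact inner face $F$.
Then $R_F(u)=\varphi_1(0)G_F(x^{\beta-\one};u)$, and $R_{F'}=0$ for every
inner face $F'$ not containing $F$.
\end{lemma}

\begin{proof}
Let $F'$ be any inner face and let $a$ lie in the relative interior of
$\sigma_{F'}$. Every term $x^{\alpha}\psi_{\alpha}(x'')$ of
$(f-f_{F'})^m\varphi$ satisfies
\[
\ip{a}{\alpha+\one}\geq m\,l(a)+\ip{a}{\beta}\geq(m+r)\,l(a).
\]
Equality throughout requires $m=0$ and $F\subset F'$. For $F'=F$ it also
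requires $\alpha+\one=\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{DEEP}]
Apply Theorem \ref{MAIN} (ii) with $k=n$. For a vertex $v$ we have
$V_v=\{0\}$, and $R_v=0$ unless $rv\in\ZZ^n$. The $m$-th term of $R_v(0)$ is
the Taylor coefficient in the statement, multiplied by
\[
\omega_v\sum_{\e}\e^{(r+m)v-\one}\,\frac{i^m}{m!}E_{r+m}(b_v\e^v)
=\omega_v\binom{-r}{m}b_v^{-m}\sum_{\e}\e^{rv-\one}E_r(b_v\e^v).
\]
The real part of the last sum is $2^n|b_v|^{-r}/\Theta(r)$ if $rv$ is odd, and
$0$ otherwise. This proves the formula. If $rv$ is odd, take
$\varphi=x^{rv-\one}\varphi_1$ with $\varphi_1(0)=1$. By Lemma \ref{FIRST},
$a_{r,n}(\varphi)=2^n\omega_v|b_v|^{-r}\neq0$.
\end{proof}

\section{Non-vanishing theorems for the coefficients}\label{sec:5}

In this section we study $G_F$ as a function of the coefficients of $f_F$. Fix
a compact inner face $F$ of dimension $d$. Put $A=S\cap F$, and let $C$ be the
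relative interior of the cone $\RR_+F$. Let $\U\subset\RR^A$ be the set of
polynomials $q=\sum_{p\in A}b_px^p$ with Newton polytope $F$ which are
non-degenerate on all faces of $F$, including $F$ itself. We write $G^q$ for
$G_F$ formed with $q$ in the place of $f_F$, and
$\partial_p=\partial/\partial b_p$.

\begin{lemma}\label{AN}
The set $\U$ is open. Put $s=\alpha+\one+u$. For $\Re s\in C$, the function
$G^q(x^{\alpha};u)$ extends locally to a holomorphic function of $(q,u)$. For
general $s$ it is locally such a function divided by a product of affine
functions of $u$ alone. Moreover
\begin{equation}\label{DER}
\partial_pG^q(x^{\alpha};u)=i\,G^q(x^{\alpha+p};u),\qquad
G^{q(e^bx)}(x^{\alpha};u)=e^{-\ip{b}{s}}G^q(x^{\alpha};u)\quad(b\in\RR^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in\RR^A$ have non-negative coefficients, positive at the vertices of
$F$, and put $h(\xi)=q(\e e^{\xi})/g(e^{\xi})$. This function is holomorphic
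and bounded, with all its derivatives, in a tube of fixed width about $V_F$.
As $\xi\to\infty$ in $V_F$, the limit points of
$(e^{\ip{p}{\xi}}/g(e^{\xi}))_{p\in A}$ are, up to positive factors, the
vectors of the same form truncated to proper faces of $F$ (see
\cite[Chapter 4]{F}). Hence $q\in\U$ if and only if
\begin{equation}\label{UNI}
|h|+|\nabla h|\geq c>0\quad\text{on }V_F,\text{ for all }\e .
\end{equation}
In particular $\U$ is open.

Put $\zeta=\xi+i\eta\nabla h(\xi)$. Then
$h(\zeta)=h(\xi)+i\eta|\nabla h(\xi)|^2+O(\eta^2)$ uniformly. So for
$0<\eta\leq\eta_0$ we have, at each point, $|\Re h(\zeta)|\geq c/4$ or
$\Im h(\zeta)\geq\eta c^2/8$. The same holds, on the same contours, for real
polynomials close to $q$. For $\Re s\in C$ and $z=\ell_F(s)$, the function
$g(e^{\zeta})^{-z}e^{\ip{s}{\zeta}}$ decays exponentially in the tube. For
$y>0$, Stokes' theorem therefore gives
\begin{equation}\label{CON}
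\int_{V_F}E_z(h+iy)\,g^{-z}e^{\ip{s}{\xi}}d\xi
=\int_{\zeta=\xi+i\eta_0\nabla h(\xi)}E_z(h+iy)\,g^{-z}e^{\ip{s}{\zeta}}d\zeta .
\end{equation}
On the right, $h$ stays in a compact subset of $\CC\setminus-i\RR_+$. With the
contour fixed, the right side at $y=0$ is thus holomorphic in $s$ and in the
coefficients of $q$. Multiply it by $\omega_F\e^{\alpha}$ and sum over $\e$.
The result is $G^q(x^{\alpha};u)$, first for $\Re z<1$ by dominated
convergence on the left, and then for all $\Re s\in C$.

Differentiation under the integral gives the first identity in \eqref{DER}.
The second is clear from \eqref{G} for $b\in V_F$ and for $b\perp V_F$.
Together they yield
\[
\ip{b}{s}\,G^q(x^{\alpha};u)
=-i\sum_{p\in A}\ip{b}{p}\,b_p\,G^q(x^{\alpha+p};u).
\]
Let $b$ be an integral inward normal to a facet of the cone $\RR_+F$. In each
term on the right, $\ip{b}{s}$ has increased by at least $1$, and no other
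facet form has decreased. Finitely many such steps move $\Re s$ into $C$,
which proves the remaining assertion. This last argument is that of
\cite{NP, BFP}.
\end{proof}

For $\beta\in C\cap\ZZ^n$ we put $\Phi_{\beta}(q)=G^q(x^{\beta-\one};0)$. This
function is real analytic on $\U$, and
$\partial_p\Phi_{\beta}=i\Phi_{\beta+p}$.

\begin{proposition}\label{KEY}
Let $\beta\in C$ be odd and put $z=\ell_F(\beta)$.
\par\noindent (i)
If $F$ is even, $\Phi_{\beta}$ vanishes on no non-empty open subset of $\U$.
\par\noindent (ii)
If $F$ is fat and $z\notin\ZZ$, the same holds for $\Re\Phi_{\beta}$.
\par\noindent (iii)
Let $\beta=\sum\gamma_jv_j$ for a basis $v_0,\ldots,v_d\in A$ of $W_F$, where
the $\gamma_j$ are positive and none is an odd integer. Then
$\Re\Phi_{\beta}\not\equiv0$ on $\U$.
\end{proposition}

\begin{proof}
Since $\beta$ is odd, all the signs $\e^{\beta-\one}$ equal $1$.

\medskip\noindent
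(i) Take $g=\sum_vx^v$, summed over the vertices, so that $g(\e x)=g(x)$. The
function
\[
\Psi(y)=\omega_F\sum_{\e}\int_{V_F}E_z(h+iy)\,g^{-z}e^{\ip{\beta}{\xi}}d\xi
\]
is analytic for $y>0$, and $y^z\Psi(y)$ has a positive limit as $y\to\infty$.
By \eqref{CON}, for small $y$ it is the value at $q+iyg$ of the holomorphic
extension of $\Phi_{\beta}$. So $\Phi_{\beta}$ cannot vanish identically near
$q$.

\medskip\noindent
(ii) If $F$ is a vertex $v$, then
$\Re\Phi_{\beta}=2^n\omega_v|b_v|^{-z}/\Theta(z)\neq0$. Let $d\geq1$, and
suppose that $\Re\Phi_{\beta}$ vanishes on an open set, hence on a component
$\U_0$ of $\U$. We shall find a boundary point of $\U_0$ at which a derivative
of $\Re\Phi_{\beta}$ blows up.

\smallskip\noindent
\emph{Step 1: a boundary point with only nodes.}
Choose affinely independent $v_0,\ldots,v_d\in A$ in the relative interior of
$F$. Let $T=\{\e e^{\xi}\mid\e\in\{\pm1\}^n,\ \xi\in V_F\}$. The functions
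$t_j=x^{v_j-v_0}$, $1\leq j\leq d$, identify each component of $T$ with an
open orthant of $\RR^d$. For $q\in\U_0$ the function $H(t)=q(x)/x^{v_0}$ is
analytic and semialgebraic there.

We may choose $q\in\U_0$ so that the Hessian determinant of $H$ at $x=\one$ is
not zero. Indeed, this determinant is a polynomial in $q$. Write
$v_0=\sum\theta_vv$ as a convex combination of all vertices with $\theta_v>0$.
For $q=\sum\theta_vx^v$ the function $H$ has a non-degenerate minimum at
$\one$, so that polynomial is not zero.

For $w\in\RR^{d+1}$ put $q_w=q+\sum_jw_jx^{v_j}$. This does not change $q$ on
the proper faces of $F$. So $q_w\notin\U$ exactly when $q_w$ has a singular
zero $t\in T$, that is, when
\[
w=\Lambda(t):=\bigl(\ip{t}{\nabla H}-H,\,-\nabla H\bigr).
\]
The rank of $\Lambda$ equals the rank of the Hessian of $H$. Hence
$D=\Lambda(T)$ is a closed semialgebraic set of dimension $d$, and the image
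$D_1$ of the points with degenerate Hessian has dimension less than $d$.

Let $\Omega$ be the component of $\RR^{d+1}\setminus D$ containing $0$. Then
$\dim\partial\Omega=d$. Otherwise $\RR^{d+1}\setminus\partial\Omega$ would be
connected, hence equal to $\Omega$, and we would have
$D\subset\partial\Omega$. Choose $w^*\in\partial\Omega\setminus D_1$ near
which $D$ is a $d$-dimensional manifold. At a preimage of $w^*$ the map
$\nabla H$ is a local diffeomorphism. So near $w^*$ the set $D$ is a graph
over $(w_1,\ldots,w_d)$, and $\Omega$ contains one of its two sides.

Put $q^*=q_{w^*}$. Then $q^{\rho}=q^*+\rho x^{v_0}$ lies in $\U_0$ for all
small $\rho$ of one sign. The singular zeros of $q^*$ in $T$ are
non-degenerate critical points, which we call nodes. They are finite in
number, because \eqref{UNI} holds for $q^*$ outside a compact set.

\smallskip\noindent
\emph{Step 2: the blow-up.}
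Fix a node $x^*$. Let $P$ be a real form of even degree $m$ in the monomials
$x^p$, $p\in A$, with $P(x^*)\neq0$, which vanishes at all nodes whose image
$[x^p]_{p\in A}$ in projective space differs from that of $x^*$. We take $m$
so large that $z'=z+m>d/2$. By \eqref{DER},
\begin{equation}\label{ZERO}
\Re G^{q^{\rho}}(Px^{\beta-\one};0)=0 .
\end{equation}
We compute the left side as the limit for $y\to0$ of the left side of
\eqref{CON}, splitting the integral by cut-off functions at the nodes. Away
from the nodes, \eqref{UNI} holds uniformly in $\rho$. Repeated integration by
parts along $\nabla h/|\nabla h|^2$, in the region where $h$ is small, shows
that this part stays bounded as $\rho\to0$.

Near a node, the Morse lemma gives coordinates in which $q^*/|x^{v_0}|$ is a
quadratic form $Q=\sum\pm y_j^2$, of signature $\varsigma$ say. The node
contributes $\langle E_{z'}(Q+\rho'),\psi\rangle$. Here $\rho'=\pm\rho$, and
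$\psi$ is a real test function such that $\psi(0)$ is a positive multiple of
the value of $P$ at the node. Insert \eqref{EINT} and the stationary phase
expansion of $\int e^{itQ}\psi\,dy$. The contribution becomes
\[
\pi^{d/2}e^{\pi i\varsigma/4}\,\psi(0)\,E_{z'-d/2}(\rho')
+o(|\rho|^{d/2-z'}).
\]
The real part of the main term is
\[
\pi^{d/2}\,\Gamma(z'-d/2)\,\psi(0)\,|\rho|^{d/2-z'}
\cos\frac{\pi}{2}\Bigl(z'+\frac{\pm\varsigma-d}{2}\Bigr).
\]
The cosine is not zero, since $\varsigma\equiv d\bmod2$ and $z'\notin\ZZ$.

A node with the same projective image as $x^*$ has the form $\e x^*$, where
$\e^p$ is independent of $p\in A$. The map $x\mapsto\e x$ preserves
$P|x|^{\beta}$ and sends $q^{\rho}$ to $\pm q^{\rho}$. With symmetric cut-off
functions, the contributions of all such nodes therefore have the same real
part. At the other nodes $\psi(0)=0$. So the left side of \eqref{ZERO} is
unbounded as $\rho\to0$, a contradiction.

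\medskip\noindent
(iii) We use a degeneration of the kind introduced by Viro. Put $e_{v_j}=0$.
For the other $p\in A$ choose numbers $e_p>0$ that are linearly independent
over $\QQ$. Let
\[
q_{\rho}=\sum_j\pm x^{v_j}+\sum_{e_p>0}\rho^{e_p}x^p,\qquad
g_{\rho}=\sum_{p\in A}\rho^{e_p}x^p .
\]
We claim that \eqref{UNI} holds for $q_{\rho}/g_{\rho}$, uniformly for small
$\rho>0$. If not, there is a sequence with $\rho\to0$ along which the numbers
$m_p=\rho^{e_p}e^{\ip{p}{\xi}}/g_{\rho}(e^{\xi})$ converge and
$\sum\pm m_p\,p\to0$. Since $\sum m_p=1$, the points $p$ with $\lim m_p>0$
satisfy a non-trivial relation $\sum k_pp=0$ with $k_p\in\ZZ$. Applying
$\ell_F$ gives $\sum k_p=0$. So $\rho^{\sum k_pe_p}=\prod m_p^{k_p}$ has a
finite non-zero limit, and $\sum k_pe_p=0$. The relation then involves only
the $v_j$, which is impossible.

Thus $q_{\rho}\in\U$, and in \eqref{CON} we can take $\eta_0$ independent of
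$\rho$. The integrand on the right is bounded by a multiple of
$(\sum_je^{\ip{v_j}{\xi}})^{-z}e^{\ip{\beta}{\xi}}$, which is integrable
because all $\gamma_j>0$. Hence $\Phi_{\beta}(q_{\rho})$ tends to the
corresponding integral for $\sum\pm x^{v_j}$, which is given by Lemma
\ref{SIM}. The mean of these limits over all choices of signs is
$2^nJ^{-1}\prod_j\Gamma(\gamma_j)\cos(\pi\gamma_j/2)$. This is real and not
zero, so one of the limits has non-zero real part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NV}]
The limits in Theorem \ref{OSC} can be computed as constant Laurent
coefficients along a generic real line in the $u$-space. By Lemma \ref{AN}
they are analytic in $f$ and commute with the $\partial_p$.

Let $\alpha,p_1,\ldots,p_m,\beta$ be as in \eqref{BETA}. Let
$v_0,\ldots,v_d\in A$ be a basis of $W_F$, namely the given one in case (iii).
Put $\tilde\beta=\beta+N\sum v_j$, where $N$ is a large multiple of $4$. This
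point is odd and lies in $C$.

Suppose that $c^{\delta'}_{r,k}(\varphi)$ vanishes on an open set $O$ of
functions $f$, where $\kappa_{\delta'}\leq k$. Apply
$\prod_j\partial_{p_j}\prod_j\partial_{v_j}^N$ to \eqref{TOP}. Any other face
$F'$ of codimension $k$ misses some $v_j$. Then $R_{F'}$ is a polynomial of
bounded degree in $b_{v_j}$, so it is annihilated. What remains is a
polynomial in the $b_p$ with $p\notin F$, and its constant term must vanish.
By \eqref{R} and \eqref{DER}, this says that
\[
\sum_{\tilde\alpha\in\ZZ_+^n\cap(\alpha+V_F)}
\frac{\partial^{\tilde\alpha}\varphi(0)}{\tilde\alpha!}\,
\Re\bigl(i^{m-\delta'}\Phi_{\tilde\beta+\tilde\alpha-\alpha}(f_F)\bigr)=0
\qquad(f\in O).
\]
The sum is finite, and all indices lie in $C$ when $N$ is large. By
\eqref{DER}, its terms transform by distinct characters under
$q\mapsto q(e^bx)$, so each of them vanishes. In particular
\begin{equation}\label{RED}
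\Re\bigl(i^{m-\delta'}\Phi_{\tilde\beta}(f_F)\bigr)=0\qquad(f\in O).
\end{equation}

In case (i), if $c_{r,k}(\varphi)$ vanishes on $O$, then \eqref{RED} holds for
both values of $\delta'$. This contradicts Proposition \ref{KEY} (i). In cases
(ii) and (iii) take $\delta'=\delta\equiv m$, so that \eqref{RED} reads
$\Re\Phi_{\tilde\beta}(f_F)=0$. Then (ii) follows from Proposition \ref{KEY}
(ii). Since non-degenerate functions are dense \cite{AGV}, their $F$-parts are
dense in $\U$, and (iii) follows from Proposition \ref{KEY} (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ALL}]
Adding twice a vertex of $F$ to an odd point shows that $K(r+2)=K(r)$. In case
(i) we have likewise $K(r+1)=K(r)$. Hence $\kappa_{\delta}\leq K(r+\delta)$,
and the upper bounds follow from Theorems \ref{VAN} and \ref{OSC} (i).

Let $k=K(r)\geq1$. Choose an inner face $F$ of codimension $k$ and an odd
$\beta\in C$ with $\ell_F(\beta)\in r+2\ZZ$. Put $\Psi=\Phi_{\beta}$ in case
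(i) and $\Psi=\Re\Phi_{\beta}$ in case (ii). By Proposition \ref{KEY}, some
derivative of the analytic function $\Psi$ is non-zero at $f_F$. As $\Psi$ is
homogeneous of negative degree, Euler's identity gives a non-zero derivative
of every higher order $j$. So for each large $j$ there is
$\tilde\beta\in C\cap\ZZ^n$, with
$\tilde r:=\ell_F(\tilde\beta)=\ell_F(\beta)+j$, such that
$\Phi_{\tilde\beta}(f_F)\neq0$. In case (ii), for even $j$, its real part is
non-zero. Take $\varphi=x^{\tilde\beta-\one}\varphi_1$ with $\varphi_1(0)=1$.
Lemma \ref{FIRST} and \eqref{TOP} give
$(k-1)!\,c_{\tilde r,k}(\varphi)=\Phi_{\tilde\beta}(f_F)$. Together with
\eqref{ZM} this proves both assertions.
\end{proof}

\section{The leading term of oscillating integrals}\label{sec:6}

We finally apply the formulas above to the conjecture of Denef and Sargos.

\begin{proof}[Proof of Theorem \ref{CEX}]
Let $v_1,\ldots,v_7$ be the exponents of $q_{\pm}$, in the order written. They
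are linearly independent, so $q_{\pm}$ is non-degenerate. All of them have
degree $30$ for the weights $(4,4,6,13,13,12,13)$, and
\begin{equation}
\one=\sum_{j=1}^7\gamma_jv_j,\qquad
(\gamma_j)=\Bigl(\frac12,\frac14,\frac12,\frac14,\frac12,
\frac1{12},\frac1{12}\Bigr).
\end{equation}
So $F_0=F$ is a facet and $r_0=\sum\gamma_j=13/6$. Every variable occurs in
$q_{\pm}$ with an exponent at least $2$. Hence $F$ lies in no slab
$\{0\leq p_j\leq1\}$, and it is not unstable. By Theorem \ref{OSC} (ii) and
Lemma \ref{FIRST},
\begin{equation}
\mu(\varphi)=\varphi(0)\,\Phi_{\one}(f_F),
\end{equation}
where we take $A=F\cap\ZZ^7$.

First let $q=\sum b_jx^{v_j}$ with $b_1,\ldots,b_6>0$ and $\pm b_7>0$. On the
orthant $\e$, the seven terms have the signs
$\e_1,\e_1,\e_2,\e_2,\e_3,\e_3,\pm\e_1\e_2\e_3$. By Lemma \ref{SIM},
$\Phi_{\one}(q)$ is a positive multiple of
\begin{align*}
&\frac18\sum_{\e_1,\e_2,\e_3=\pm1}\exp\Bigl(\pi i\Bigl(\frac{3\e_1}{8}
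+\frac{3\e_2}{8}+\frac{7\e_3}{24}\pm\frac{\e_1\e_2\e_3}{24}\Bigr)\Bigr)\\
&\qquad=\cos^2\frac{3\pi}{8}\,\cos\frac{7\pi}{24}\cos\frac{\pi}{24}
\pm\sin^2\frac{3\pi}{8}\,\sin\frac{7\pi}{24}\sin\frac{\pi}{24}\\
&\qquad=\frac{2-\sqrt2}{4}\cdot\frac{\sqrt2+1}{4}
\pm\frac{2+\sqrt2}{4}\cdot\frac{\sqrt2-1}{4}
=\frac{\sqrt2}{16}\,(1\pm1).
\end{align*}
Thus $\Phi_{\one}(q_+)\neq0$, while $\Phi_{\one}(q)=0$ whenever $b_7<0$. This
already disproves the conjecture.

It remains to allow the other monomials on $F$. Let $p=\sum\theta_jv_j$ be a
lattice point of $F$. Since its weighted degree is even,
$p_4+p_5+p_7=2(\theta_1+\cdots+\theta_4)$ is even. So
$\theta_1+\cdots+\theta_4$ is $1$ or $0$. In the first case
$p_1=\theta_1+\theta_2\in\{0,1\}$, and $p$ lies on $[v_1,v_2]$ or $[v_3,v_4]$.
In the second case $p_1=p_2=3\theta_7$ and $8p_1+6p_3+12p_6=30$. Then $3$
divides $p_1$, so $p=v_7$ or $p\in[v_5,v_6]$. Hence the only further monomials
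are
\[
x_1x_4x_7,\qquad x_2x_5x_7,\qquad x_3^3x_6,
\]
which correspond to the midpoints of these three edges.

By \eqref{DER}, each derivative of $\Phi_{\one}$ at $q_-$ is a power of $i$
times $\Phi_{\beta}(q_-)$, where $\beta-\one$ is a sum of points of $A$.
Suppose that some midpoint occurs in this sum an odd number of times. Then
$x^{\beta-\one}$ is odd in one of $x_4,x_5,x_6$, while $q_-$ is even in each
of them, so $\Phi_{\beta}(q_-)=0$. Otherwise $\beta-\one$ is a sum of
vertices. Then $\Phi_{\beta}(q_-)$ is a multiple of a derivative of
$\Phi_{\one}$ with respect to $b_1,\ldots,b_7$ alone, and it vanishes by the
first part of the proof. So the Taylor series of the analytic function
$\Phi_{\one}$ at $q_-$ is zero. Therefore $\Phi_{\one}$ vanishes on the whole
component of $\U$ containing $q_-$.
\end{proof}

The monomials $x_j^8$ have weighted degree greater than $30$. Adding them to
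$q_-$ gives a convenient Newton polyhedron which still has $F$ as a face. So
the conjecture also fails on an open set of convenient non-degenerate
functions.

\begin{thebibliography}{99}

\bibitem{AGV}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of differentiable maps, Volume II}, Birkh\"auser, 1988.

\bibitem{B}
D. Barlet, Multiple poles at negative integers for $\int_Af^{\lambda}\square$
in the case of an almost isolated singularity,
Publ. RIMS Kyoto Univ. 35 (1999), 571--584.

\bibitem{BFP}
C. Berkesch, J. Forsg{\aa}rd and M. Passare,
Euler--Mellin integrals and $A$-hypergeometric functions, arXiv:1103.6273.

\bibitem{CKN}
K. Cho, J. Kamimoto and T. Nose, Asymptotic analysis of oscillatory integrals
via the Newton polyhedra of the phase and the amplitude,
J. Math. Soc. Japan 65 (2013), 521--562.

\bibitem{DLS}
J. Denef, A. Laeremans and P. Sargos, On the largest nontrivial pole of the
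distribution $|f|^s$, RIMS K\^oky\^uroku 999 (1997).

\bibitem{DNS}
J. Denef, J. Nicaise and P. Sargos, Oscillating integrals and Newton
polyhedra, J. Anal. Math. 95 (2005), 147--172; arXiv:math/0405317.

\bibitem{DS1}
J. Denef and P. Sargos, Poly\`edre de Newton et distribution $f_+^s$. I,
J. Anal. Math. 53 (1989), 201--218.

\bibitem{DS2}
J. Denef and P. Sargos, Poly\`edre de Newton et distribution $f_+^s$. II,
Math. Ann. 293 (1992), 193--211.

\bibitem{F}
W. Fulton, \emph{Introduction to toric varieties},
Princeton University Press, 1993.

\bibitem{GS}
I.~M. Gelfand and G.~E. Shilov, \emph{Generalized functions, Volume I},
Academic Press, 1964.

\bibitem{H}
A. Hennings, On the logarithmic terms in the asymptotic expansion of
integrals, arXiv:2602.06233.

\bibitem{J}
P. Jacobs, The distribution $|f|^{\lambda}$, oscillating integrals and
principal value integrals, J. Anal. Math. 81 (2000), 343--372.

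\bibitem{NP}
L. Nilsson and M. Passare, Mellin transforms of multivariate rational
functions, J. Geom. Anal. 23 (2013), 24--46.

\bibitem{OT}
T. Okada and K. Takeuchi, Coefficients of the poles of local zeta functions
and their applications to oscillating integrals, arXiv:0903.4265; see also
Tohoku Math. J. 65 (2013), 159--178. Theorem numbers refer to the arXiv
version.

\bibitem{P}
A. P\~oldaru, Expansion by regions derivation from the Mellin transform,
arXiv:2607.26291.

\bibitem{SSS}
T.~Yu. Semenova, A.~V. Smirnov and V.~A. Smirnov, On the status of expansion
by regions, arXiv:1809.04325.

\bibitem{V}
A.~N. Varchenko, Newton polyhedra and estimation of oscillating integrals,
Funct. Anal. Appl. 10 (1976), 175--196.

\end{thebibliography}

\end{document}
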